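# A Direct Verification of the Fault Tolerant Quantum Filter and Fault Detection Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the fault tolerant quantum filter of Gao, Dong and Petersen, which estimates the state of an open quantum system and a Markov fault in its Hamiltonian from a homodyne record. The filter equation is first solved as a classical equation driven by a Wiener process. It is shown that this solution reproduces the joint statistics of the quantum system, because the characteristic functions of both obey one linear ordinary differential equation. Positivity, normalization and the conditional expectation property are read off from this identity, and the innovation is a Wiener process by construction. The proof of the normalized filter needs no Bayes formula, change of measure, quotient rule, martingale representation or Lévy characterization. The unnormalized filter and the fault detection equation follow from the same identity.

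## 1 Introduction

A quantum filter converts a continuous measurement record into least mean square estimates of the observables of an open system, and is the starting point of measurement based feedback. Its theory is due to Belavkin (1992a, 1992b). Two derivations are standard (Bouten, van Handel and James, 2007). The innovations method rests on a martingale representation theorem. The reference probability method uses a Bayes formula to obtain a linear equation, which is then normalized.

In applications the Hamiltonian may switch at random between faulty modes, and the mode must be estimated together with the state. Gao, Dong and Petersen (2016) solved this problem for Markov faults by the reference probability method. They construct a quantum-classical conditional expectation, prove a Bayes formula for it, replace the unitary evolution by a nonunitary one, and move conditional expectations inside stochastic integrals. They then normalize by the Itô rule and identify the innovation by Lévy's theorem.

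The shortest derivations known to us for systems without faults use exponential test functions, an idea that goes back to Belavkin (1992b). In its usual form, this characteristic function method assumes that the filter is an Itô process driven by the observation and computes the coefficients (Gough, James and Nurdin, 2011; Dąbrowska and Gough, 2014; Gough and Rees, 2026). The assumption has to be justified separately. It can be avoided by starting from the linear equation, which is then normalized and treated by Girsanov's theorem (Barchielli and Gregoratti, 2009, 2013).

In this paper, we verify the nonlinear equation directly. The closest computation is that of Guilmin, Rouchon and Tilloy (2024). They take the nonlinear stochastic master equation as given, and show by the Itô product rule that its generating functional obeys a linear ordinary differential equation. We use the fact that this computation works *whatever scalar function stands in the nonlinear term*. We may therefore choose a function that makes the equation globally Lipschitz, and compare its solution with the quantum system before knowing that the solution is a state. The comparison gives positivity, and positivity gives normalization. The faults are averaged in an ordinary differential equation, at the cost of one integration by parts.

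Two further ideas are borrowed. Identifying a filter through its law is familiar from the filtered martingale problem of Kurtz and Ocone (1988). Dividing by a norm to extend the coefficients beyond the state space is a device from the existence theory of quantum trajectories (Barchielli and Gregoratti, 2009). No filtering theorem from any of these works is used.

Section 2 specifies the model and the background results. Section 3 represents the joint statistics by a classical equation. Section 4 deduces the normalized filter, the fault detection equation and the unnormalized filter. Conclusions are given in Section 5.

## 2 Heisenberg Dynamics under Stochastic Faults

We use the model of Gao et al. (2016) with no additional assumptions. The system has Hilbert space $\mathbb C^n$ and an arbitrary initial density matrix $\varrho$. The field has annihilation process $B(t)$ and starts in the Fock vacuum $\upsilon$. Write $\mathbb P(A)=\operatorname{Tr}\{(\varrho\otimes|\upsilon\rangle\langle\upsilon|)A\}$.

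The fault $F(t)$ is a Markov chain on $(\Omega,\mathcal F,\{\mathcal F_t\},\mathcal P)$ with values in the unit vectors $e_1,\dots,e_N$. Its initial distribution $(p^1,\dots,p^N)$ is arbitrary, and its rate matrix $(a_{jk})$ satisfies $\sum_j a_{jk}=0$. The mode indicators $F^j(t)=\langle F(t),e_j\rangle$ obey

$$dF^j(t)=\sum_k a_{jk}F^k(t)\,dt+dM^j(t),\tag{1}$$

where the $M^j$ are square integrable martingales. For each fault path, $U(t)$ is the adapted unitary solution of

$$dU=\{D\,dt+L\,dB^\dagger-L^\dagger dB\}U,\qquad D=-iH(F(t))-\tfrac12L^\dagger L,\qquad U(0)=I.\tag{2}$$

Here $L$ is any matrix and the $H(e_j)$ are Hermitian. For a system matrix $X$, put $X(t)=U^\dagger(t)XU(t)$ and

$$\mathscr L_j(X)=i[H(e_j),X]+L^\dagger XL-\tfrac12(L^\dagger LX+XL^\dagger L).$$

The quantum-classical expectation is $\tilde{\mathbb P}(A)=\mathbb E_{\mathcal P}\{\mathbb P(A)\}$.

Let $Q=B+B^\dagger$. We identify the Fock space with $L^2$ of Wiener measure in the usual way, so that $\upsilon=1$ and $Q(s)$ is multiplication by the coordinate at time $s$. A *test function* on $[0,t]$ is a bounded Borel function $g$ of a continuous path on $[0,t]$ starting at zero. The multiplication operators $g(Q)$ form the algebra $\mathscr Q_t$.

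The observation is $Y(s)=U^\dagger(s)Q(s)U(s)$. For $s\le t$, the operator $U(t)U^\dagger(s)$ acts only on the system and on the field after time $s$. Hence $Y(s)=U^\dagger(t)Q(s)U(t)$, and the observation algebra $\mathscr Y_t$ consists of the operators $g(Y)=U^\dagger(t)g(Q)U(t)$. In particular,

$$\tilde{\mathbb P}\big(F^j(t)X(t)g(Y)\big)=\tilde{\mathbb P}\big(F^j(t)\,U^\dagger(t)(X\otimes g(Q))U(t)\big).\tag{3}$$

As a function of $g$, this is integration against a finite complex measure on paths, and the measure is positive when $X\ge0$. The probability measure $g\mapsto\tilde{\mathbb P}(g(Y))$ is the *law of $Y$*.

**Definition 2.1.** The estimate $\sigma_t^j(X)=\tilde{\mathbb P}(F^j(t)X(t)\,|\,\mathscr Y_t)$ is an element of $\mathscr Y_t$ such that

$$\tilde{\mathbb P}\big(\sigma_t^j(X)g(Y)\big)=\tilde{\mathbb P}\big(F^j(t)X(t)g(Y)\big)\quad\text{for all test functions } g \text{ on } [0,t].\tag{4}$$

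Equation (4) determines the estimate almost surely under the law of $Y$. Its existence will come out of the proof. As in Gao et al. (2016, Remark 4.1), stochastic equations for functions of $Y$ are Itô equations under this law. Any continuous process with this law can serve as a realization of $Y$, since Itô integrals of continuous adapted processes are limits in probability of Riemann sums.

Besides the ordinary Itô formula and the uniqueness theorem for characteristic functions, we use two standard results.

**(Q) Quantum Itô rule** (Hudson and Parthasarathy, 1984). Let $dA_l=\alpha_l\,dB^\dagger+\beta_l\,dB+\gamma_l\,dt$ for $l=1,2$, where all processes are adapted and bounded in norm on bounded intervals. Then
$$d(A_1A_2)=(dA_1)A_2+A_1\,dA_2+\beta_1\alpha_2\,dt,\qquad d\mathbb P(A_l)=\mathbb P(\gamma_l)\,dt.$$
For a real step function $f$, the rescaled Weyl operator $C(t)=\exp(i\int_0^tf\,dQ+\frac12\int_0^tf^2ds)$ satisfies $dC=ifC\,(dB+dB^\dagger)$.

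**(S) Lipschitz equations** (Revuz and Yor, 1999, Chapter IX, §2). Let $Z$ be a continuous vector semimartingale and let $\Phi$ be globally Lipschitz. The equation $dr=\Phi(r)\,dZ$ with deterministic initial value has a unique solution, and $r_t$ is almost surely a Borel function of $(Z_s)_{s\le t}$. If $Z_t=(t,w_t)$ with $w$ a Wiener process, the moments of $r_t$ are bounded on bounded intervals.

## 3 Classical Representation of the Joint Statistics

### 3.1 Characteristic Functions of the Quantum System

On $N$-tuples $r=(r^1,\dots,r^N)$ of $n\times n$ matrices, define the linear maps

$$(\mathcal Gr)^j=\sum_ka_{jk}r^k+\mathscr L_j^\dagger(r^j),\qquad(\mathcal Kr)^j=Lr^j+r^jL^\dagger,\qquad\tau(r)=\sum_j\operatorname{Tr}r^j,$$

where $\operatorname{Tr}(\mathscr L_j^\dagger(A)X)=\operatorname{Tr}(A\mathscr L_j(X))$. Both $\mathcal G$ and $\mathcal K$ preserve the real space $\mathbb V$ of Hermitian tuples. Also $\tau(\mathcal Gr)=0$, because $\sum_ja_{jk}=0$ and $\mathscr L_j(I)=0$. Put $r_0=(p^1\varrho,\dots,p^N\varrho)$.

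For a real step function $f$ and a path $x$, let

$$c_t(x)=\exp\Big(i\int_0^tf\,dx+\frac12\int_0^tf^2ds\Big).$$

Up to constant factors, these test functions are the exponentials $\exp(i\sum_k\lambda_kx_{t_k})$ with $t_k\le t$. Their integrals therefore determine a finite complex measure on paths.

**Lemma 3.1.** *The tuple $m_t$ defined by $\operatorname{Tr}(m_t^jX)=\tilde{\mathbb P}(F^j(t)X(t)c_t(Y))$ solves*

$$\dot m_t=(\mathcal G+if(t)\mathcal K)\,m_t,\qquad m_0=r_0.\tag{5}$$

*Proof.* Fix a fault path and let $C=c_t(Q)$. By (2) and (Q),

$$d(CU)=\{(D+ifL)\,dt+(L+if)\,dB^\dagger+(if-L^\dagger)\,dB\}CU.$$

By (Q) again, the $dt$-coefficient of $d(U^\dagger XCU)$ is

$$U^\dagger\{D^\dagger X+X(D+ifL)+L^\dagger X(L+if)\}CU.\tag{6}$$

When $F(t)=e_j$, the expression in braces equals $\mathscr L_j(X)+if(XL+L^\dagger X)$. So the matrix $\mu_t$ defined by $\operatorname{Tr}(\mu_tX)=\mathbb P(U^\dagger XCU)$ solves

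$$\dot\mu_t=\sum_jF^j(t)\mathscr L_j^\dagger(\mu_t)+if(t)(L\mu_t+\mu_tL^\dagger),\qquad\mu_0=\varrho.$$

It follows that $\mu_t$ is continuous, $\mathcal F_t$-adapted, and bounded on bounded intervals uniformly in the fault path. Put $\nu_t^j=F^j(t)\mu_t$. Integration by parts with (1) gives

$$d\nu_t^j=\big((\mathcal G+if\mathcal K)\nu_t\big)^j\,dt+\mu_t\,dM^j(t).$$

The last term has mean zero, and $m_t=\mathbb E_{\mathcal P}\{\nu_t\}$ by (3). ∎

### 3.2 A Classical Model with the Same Statistics

Call a bounded Borel function $h:\mathbb V\to\mathbb R$ *admissible* if $h(r)r$ and $h(r)^2r$ are globally Lipschitz in $r$. Let $w$ be a Wiener process on an auxiliary probability space with expectation $\mathbb E$. For admissible $h$, (S) defines a $\mathbb V$-valued process $r$ starting at $r_0$, and a real process $y$ starting at $0$, by

$$dr_t=\mathcal Gr_t\,dt+\big(\mathcal Kr_t-h(r_t)r_t\big)\,dw_t,\qquad dy_t=h(r_t)\,dt+dw_t.\tag{7}$$

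**Theorem 3.1.** (Representation of the joint statistics) *Let $h$ be admissible. For all $t$, $j$, $X$ and all test functions $g$ on $[0,t]$,*

$$\tilde{\mathbb P}\big(F^j(t)X(t)g(Y)\big)=\mathbb E\{\operatorname{Tr}(r_t^jX)\,g(y)\}.\tag{8}$$

*Moreover, $r_t=R_t(y)$ for a Borel function $R_t$ of the path on $[0,t]$, and almost surely $r_t^j\ge0$ for all $t$ and $j$.*

*Proof.* Write $c=c_t(y)$ and $h=h(r_t)$. Itô's formula gives $dc=ifc\,(h\,dt+dw)$, and so

$$d(cr)=c\,\{\mathcal Gr+ifhr+if(\mathcal Kr-hr)\}\,dt+c\,\{\mathcal Kr-hr+ifr\}\,dw.$$

The two terms containing $h$ in the drift cancel. The $dw$-term has mean zero, since $c$ and $h$ are bounded on bounded intervals and $r$ has locally bounded second moments. Thus $\mathbb E\{c_t(y)r_t\}$ solves (5). By Lemma 3.1 and uniqueness for linear ordinary differential equations, (8) holds for $g=c_t$. Both sides of (8) are finite measures in $g$, so it holds for every $g$.

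Substituting $dw=dy-h\,dt$ in (7) gives

$$dr=\{\mathcal Gr-\mathcal K(hr)+h^2r\}\,dt+\{\mathcal Kr-hr\}\,dy.$$

These coefficients are Lipschitz, so (S) with $Z_t=(t,y_t)$ gives $r_t=R_t(y)$.

Finally, let $X\ge0$ and take $g$ to be the indicator of $\{\operatorname{Tr}(R_t^jX)<0\}$. The left side of (8) is nonnegative by (3), so $\operatorname{Tr}(r_t^jX)\ge0$ almost surely. Now use a countable dense set of $X\ge 0$, rational $t$, and the continuity of $r$. ∎

Two choices of $h$ will be used. One is $h=0$, and the other is as follows.

**Lemma 3.2.** *Let $\|r\|=\sum_j\operatorname{Tr}|r^j|$. The function $h_*(r)=\tau(\mathcal Kr)/\|r\|$, with $h_*(0)=0$, is admissible. If every $r^j\ge0$, then*

$$h_*(r)\,\tau(r)=\tau(\mathcal Kr).\tag{9}$$

*Proof.* Equation (9) holds because $\|r\|=\tau(r)$ for such $r$. The Lipschitz property is checked in the Appendix. ∎

## 4 Fault Tolerant Filter and Fault Detection Equation

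### 4.1 The Normalized Filter

The following is the main theorem of Gao et al. (2016, Theorem 4.2).

**Theorem 4.1.** (Normalized filter) *The estimates $\sigma_t^j(X)$ have continuous versions satisfying*

$$\begin{aligned}d\sigma_t^j(X)={}&\Big(\sum_ka_{jk}\sigma_t^k(X)+\sigma_t^j(\mathscr L_j(X))\Big)dt\\&+\Big(\sigma_t^j(XL+L^\dagger X)-\sigma_t^j(X)\sum_k\sigma_t^k(L+L^\dagger)\Big)dW(t),\end{aligned}\tag{10}$$

*with $\sigma_0^j(X)=p^j\operatorname{Tr}(\varrho X)$. The innovation*

$$W(t)=Y(t)-\int_0^t\sum_k\sigma_s^k(L+L^\dagger)\,ds$$

*is a Wiener process under $\tilde{\mathbb P}$.*

*Proof.* Take $h=h_*$ in Theorem 3.1. Since $r_t$ is positive, applying $\tau$ to (7) and using (9) gives $d\tau(r_t)=0$. Therefore

$$\tau(r_t)=1,\qquad h_*(r_t)=\sum_k\operatorname{Tr}\big(r_t^k(L+L^\dagger)\big).\tag{11}$$

In particular $\|r_t\|=1$, so $R_t$ may be chosen bounded.

Set $X=I$ in (8) and sum over $j$. This gives $\tilde{\mathbb P}(g(Y))=\mathbb E\{g(y)\}$, so $y$ has the law of $Y$. The right side of (8) is then $\tilde{\mathbb P}(\operatorname{Tr}(R_t^j(Y)X)\,g(Y))$, and (8) becomes the defining property (4) with

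$$\sigma_t^j(X)=\operatorname{Tr}(R_t^j(Y)X).$$

Take $y$ as the realization of $Y$. Then $\sigma_t^j(X)=\operatorname{Tr}(r_t^jX)$. By (11), the second equation of (7) says that $W=w$. The first equation of (7), paired with $X$, is (10). ∎

**Remark 4.1.** The processes $y$ and $w$ are adapted to each other's completed filtrations. Hence $W$ is a Wiener process with respect to the observations, and it carries the same information as they do. Also, the matrix form of (10) has exactly one solution from $r_0$ among positive tuples with $\tau(r)=1$, since there it coincides with the Lipschitz equation (7).

**Corollary 4.1.** (Master equation and fault detection) *The conditional state $\rho_t=\sum_jr_t^j$ and the conditional mode probabilities $\hat p_t^j=\sigma_t^j(I)$ satisfy*

$$\begin{aligned}d\rho_t={}&\Big(-i\sum_k[H(e_k),r_t^k]+L\rho_tL^\dagger-\tfrac12(L^\dagger L\rho_t+\rho_tL^\dagger L)\Big)dt\\&+\Big(L\rho_t+\rho_tL^\dagger-\rho_t\operatorname{Tr}\big((L+L^\dagger)\rho_t\big)\Big)dW(t),\\[4pt]d\hat p_t^j={}&\sum_ka_{jk}\hat p_t^k\,dt+\Big(\sigma_t^j(L+L^\dagger)-\hat p_t^j\sum_k\sigma_t^k(L+L^\dagger)\Big)dW(t).\end{aligned}$$

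*Proof.* For the first equation, sum the components of (7) and use (11). For the second, set $X=I$ in (10). ∎

### 4.2 The Unnormalized Filter

The proof above does not need the linear filter. For completeness we recover it, with the definition used by Gao et al. (2016, Lemma 4.1 and Theorem 4.1). Following Holevo (1991), let

$$dV=\{D\,dt+L\,dQ\}V,\qquad V(0)=I,$$

and put

$$\pi_t^j(X)=U^\dagger(t)\,\tilde{\mathbb P}\big(F^j(t)V^\dagger(t)XV(t)\,\big|\,\mathscr Q_t\big)\,U(t).$$

In other words, $\pi_t^j(X)=q(Y)$, where $q$ is the density with respect to Wiener measure of the measure $g\mapsto\tilde{\mathbb P}(F^j(t)V^\dagger(t)XV(t)g(Q))$.

**Theorem 4.2.** (Unnormalized filter) *We have $\sigma_t^j(X)=\pi_t^j(X)/\sum_k\pi_t^k(I)$ and*

$$d\pi_t^j(X)=\Big(\sum_ka_{jk}\pi_t^k(X)+\pi_t^j(\mathscr L_j(X))\Big)dt+\pi_t^j(XL+L^\dagger X)\,dY(t).\tag{12}$$

*Proof.* For each fault path, $V$ solves a classical linear Itô equation on Wiener space and has locally bounded moments. The ordinary product rule gives

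$$d(CV)=\{(D+ifL)\,dt+(L+if)\,dQ\}CV.$$

The drift of $V^\dagger XCV$ is therefore (6) with $V$ in place of $U$, and its $dQ$-term has mean zero. So the proof of Lemma 3.1 applies to $V$ as well. By uniqueness of characteristic functions, the measure defining $q$ is the measure (3).

Now take $h=0$ in Theorem 3.1, so that $y=w$ and

$$dr_t=\mathcal Gr_t\,dt+\mathcal Kr_t\,dw_t,\qquad r_t=R_t(w).\tag{13}$$

Equation (8) says that $q=\operatorname{Tr}(R_t^jX)$. Summed over $j$ with $X=I$, it says that the law of $Y$ on $[0,t]$ has density $z_t=\tau(R_t)$ with respect to Wiener measure. Convergence in probability of Riemann sums persists under an absolutely continuous law. Hence (13) holds with $Y$ in place of $w$, and pairing it with $X$ gives (12).

By (9), $dz_t=h_*(r_t)z_t\,dw_t$ with $h_*$ bounded, so $z_t$ is a stochastic exponential and is strictly positive. The right side of (8) thus equals $\tilde{\mathbb P}((q/z_t)(Y)\,g(Y))$, and $|q/z_t|\le\|X\|$ by positivity of $r_t$. Comparison with (4) gives the quotient formula. ∎

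**Remark 4.2.** Since $z_t>0$, the law of $Y$ on $[0,t]$ is equivalent to Wiener measure. The almost sure identities between functions of $Y$ in this section are therefore also identities between operators.

## 5 Conclusions

The fault tolerant quantum filter has been obtained from one identity, equation (8), whose two sides have characteristic functions solving the same linear ordinary differential equation. The identity holds for every admissible scalar function $h$. The choice $h=h_*$ gives the normalized filter, its Wiener innovation and the fault detection equation directly. The choice $h=0$ gives the unnormalized filter.

## Appendix

*Admissibility in Lemma 3.2.* We have $|h_*|\le\|L+L^\dagger\|$, where the norm is the operator norm. For $l=1,2$, the map $\Phi(r)=h_*(r)^lr$ is positively homogeneous of degree one and agrees with a polynomial on the unit sphere. Let $\kappa$ bound both its norm and its Lipschitz constant on that sphere. For $\|u\|\ge\|v\|>0$, put $\hat u=u/\|u\|$ and $\hat v=v/\|v\|$. Then $\|v\|\,\|\hat u-\hat v\|\le2\|u-v\|$, and so

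$$\|\Phi(u)-\Phi(v)\|\le(\|u\|-\|v\|)\,\|\Phi(\hat u)\|+\|v\|\,\|\Phi(\hat u)-\Phi(\hat v)\|\le3\kappa\|u-v\|.$$

For $v=0$, use $\|\Phi(u)\|\le\kappa\|u\|$. ∎
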